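\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\cha}{\widehat{CH}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\amap}{a}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}

\title{The Cohomology of Pre-Log-Log Forms\\
and the Structure of Their Arithmetic Chow Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
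\maketitle

\begin{abstract}
Pre-log-log forms were introduced by Burgos, Kramer and K\"uhn in order to define arithmetic intersection numbers on non-compact Shimura varieties. They left open the problem of determining the cohomology of these forms, and with it the size of the resulting arithmetic Chow groups. We solve this problem. We prove a Poincar\'e lemma, compatible with the Hodge filtration, for pre-log, pre-log-log and mixed forms. It follows that the associated Deligne complex computes Deligne-Beilinson cohomology and satisfies purity. We deduce that the arithmetic Chow groups of Gillet and Soul\'e embed in the arithmetic Chow groups with pre-log-log forms, and we identify the quotient. The proof also applies to a larger complex, which contains the good forms of Mumford.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14G40, 32C35, 32W05

\noindent Keywords and Phrases: Arakelov geometry, pre-log-log forms, good forms, Poincar\'e lemma, Deligne-Beilinson cohomology.

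\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

An automorphic vector bundle on a non-compact Shimura variety extends to a toroidal compactification, but its invariant metric becomes singular along the boundary. Mumford \cite{Mu} showed that the Chern forms are nevertheless integrable and represent the Chern classes. The Bott-Chern forms are slightly more singular, since they involve iterated logarithms. An arithmetic intersection theory for these bundles must therefore use a complex of singular forms in place of the smooth ones.

Burgos, Kramer and K\"uhn \cite{BKK1} constructed such a theory with the complex of pre-log-log forms. It is the framework, for instance, of the computations on Hilbert modular surfaces in \cite{BBK}. In their formalism the size of an arithmetic Chow group is governed by the cohomology of the complex. If the complex has extra cohomology, there may be new arithmetic classes with zero cycle and zero curvature.

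We now describe the forms in question. Let $D$ be a normal crossing divisor on a complex manifold $X$, given locally by $z_1\cdots z_k=0$. A smooth form on $X\setminus D$ has \emph{log-log growth} if its coefficients with respect to
\[
\frac{\dd z_i}{z_i\log(1/|z_i|)},\quad \frac{\dd \bar z_i}{\bar z_i\log(1/|z_i|)}\quad (i\le k),\qquad \dd z_i,\quad \dd\bar z_i\quad (i>k)
\]
are bounded by a constant times a power of $\prod_{i\le k}\log\log(1/|z_i|)$. A form $\omega$ is \emph{pre-log-log} if the four forms
\begin{equation}\label{eq:four}
\omega,\qquad \partial\omega,\qquad \bar\partial\omega,\qquad \partial\bar\partial\omega
\end{equation}
have log-log growth. With $\dd z_i/z_i$ and powers of $\log(1/|z_i|)$ one obtains in the same way the \emph{pre-log} forms. Green forms require \emph{mixed} forms, which are pre-log along one part $D_1$ of the divisor and pre-log-log along the remaining part $D_2$. The Deligne complex built from mixed forms is denoted by $\DD_{\pre}$.

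Poincar\'e lemmas are known for several related complexes. Burgos \cite{Bu1} treated the algebra generated by the smooth forms, the functions $\log|z_i|$ and their $\partial$ and $\bar\partial$ derivatives. It gives the complex $\DD_{\log}$, which computes Deligne-Beilinson cohomology. Harris and Phong \cite{HP} studied forms of type $(0,q)$ with logarithmic growth; see also \cite{HZ}. The result closest to ours is due to Burgos, Kramer and K\"uhn \cite{BKK2}. They prove the Poincar\'e lemma for the subcomplex of mixed forms in which \emph{every} derivative of every coefficient satisfies a growth condition.

That subcomplex is too small for general good metrics in the sense of Mumford, whose arithmetic characteristic classes are defined in \cite{BKK2} by means of $\DD_{\pre}$. The introduction of \cite{BKK2} names the unknown size of the cohomology of $\DD_{\pre}$ as the main drawback of this complex. To our knowledge, this cohomology has not been determined since. Our first result is that the bounds on the four forms \eqref{eq:four} are enough.

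\begin{claim}[theorem \ref{thm:poincare}]
The inclusion of $\Omega^*_X(\log D_1)$ in the complex of mixed forms is a filtered quasi-isomorphism for the Hodge filtration. The same holds for the larger complex in which only $\omega$ and $\dd\omega$ are subject to the growth condition.
\end{claim}

Neither of the two usual ways of solving the $\bar\partial$-equation proves this directly. The Bochner-Martinelli operator preserves smoothness outside $D$, but it does not preserve log-log growth where two components meet (remark \ref{rem:BM}). The Cauchy operator in a single variable preserves the growth. However, it integrates up to the divisor, where we have no control of the derivatives in the other variables, so we cannot differentiate under the integral sign.

We deal with growth and smoothness separately. First we use the Cauchy operators to prove the Poincar\'e lemma for forms that are only continuous outside $D$. Then we show that the quotient of the continuous complex by the smooth one does not depend on the growth condition. This quotient can thus be computed on $X\setminus D$, where it is acyclic. The first step follows the classical induction of Dolbeault and Grothendieck, and the second uses the approximation argument of Meyers and Serrin \cite{MS}.

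In the algebraic setting we obtain the following.

\begin{claim}[theorem \ref{thm:deligne}]
The complex $\DD_{\pre}$ computes real Deligne-Beilinson cohomology, with arbitrary supports. In particular it satisfies purity.
\end{claim}

This determines the arithmetic Chow groups. Let $\mathcal X$ be an arithmetic variety with projective generic fibre, so that $\cha^p(\mathcal X,\DD_{\log})$ is the group of Gillet and Soul\'e \cite{GS}.

\begin{claim}[theorem \ref{thm:chow}]
The map $\cha^p(\mathcal X,\DD_{\log})\to\cha^p(\mathcal X,\DD_{\pre})$ is injective. Its image consists of the classes with smooth curvature form. Its cokernel is the space of closed real pre-log-log forms of type $(p,p)$, compatible with complex conjugation, modulo the smooth ones.
\end{claim}

So pre-log-log forms create no new classes with zero curvature, and no new classes at all in top codimension.

The paper is organized as follows. In section \S 1 we fix the growth conditions and introduce the continuous versions of the complexes. In section \S 2 we construct homotopy operators, one for each coordinate, and show that they respect these conditions. Section \S 3 contains the proof of the Poincar\'e lemma. In section \S 4 we pass to Deligne cohomology and obtain a regularity statement for currents. In section \S 5 we apply the results to arithmetic Chow groups.

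\section{Differential forms with growth conditions}

In this section we recall the growth conditions of \cite[\S 7]{BKK1}, in a frame suited to our estimates, and we extend them to continuous forms.

\begin{notation}\label{not:charts}
Let $X$ be a complex manifold of dimension $n$ and let $D$ be a normal crossing divisor. Let $D_1$ be a union of irreducible components of $D$ and let $D_2$ be the union of the other components. Either may be empty.

An \emph{adapted chart} at $x\in X$ is a coordinate polydisc $V=\{|z_i|<r\}$ centred at $x$, with $r\le e^{-e}$, in which
\[
D_1=\Big\{\prod_{i\in A}z_i=0\Big\},\qquad D_2=\Big\{\prod_{i\in B}z_i=0\Big\}
\]
for disjoint subsets $A,B\subset\{1,\dots,n\}$. We write $\ell(z)=\log(1/|z|)$ and $\ell_i=\ell(z_i)$. Thus $\ell_i>e$ and $\log\ell_i>1$. We put
\[
\zeta_i=\frac{\dd z_i}{z_i}\quad (i\in A\cup B),\qquad \zeta_i=\dd z_i\quad (i\notin A\cup B).
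\]
For $I,J\subset\{1,\dots,n\}$, let $\varepsilon_i(I,J)\in\{0,1,2\}$ be the number of occurrences of $i$ in $I$ and $J$ together. For an integer $N\ge0$ we set
\[
\Phi^N_{I,J}=\prod_{i\in A}\ell_i^N\ \prod_{i\in B}\frac{(\log\ell_i)^N}{\ell_i^{\varepsilon_i(I,J)}}.
\]
\end{notation}

\begin{definition}
Let $W\subset X$ be open. A continuous form $\omega$ on $W\setminus D$ has \emph{mixed growth} if each point of $W$ has an adapted chart $V\subset W$ such that, on $V\setminus D$,
\begin{equation}\label{eq:growth}
\omega=\sum_{I,J}f_{I,J}\,\zeta_I\wedge\bar\zeta_J,\qquad |f_{I,J}|\le C\,\Phi^N_{I,J}
\end{equation}
for some constants $C$ and $N$.
\end{definition}

A wedge product of forms of mixed growth has mixed growth. Since $|z_i|\le1/\ell_i$, a continuous form whose coefficients in the frame $\dd z_i,\dd\bar z_i$ are bounded has mixed growth. Up to a permutation, a change of adapted coordinates multiplies each $z_i$, $i\in A\cup B$, by a unit. It therefore changes $\ell_i$ by a bounded function and $\zeta_i$ by a holomorphic form. Hence the definition is independent of the coordinates.

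\begin{definition}\label{def:complexes}
Consider the two sets of operators
\[
S_{\mathscr P}=\{1,\ \partial,\ \bar\partial,\ \partial\bar\partial\},\qquad S_{\mathscr G}=\{1,\ \dd\}.
\]
Let $\mathscr A$ stand for either of the letters $\mathscr P$ and $\mathscr G$. We denote by $\mathscr A_0^*(W)$ the space of continuous forms $\omega$ on $W\setminus D$ such that, for every $P\in S_{\mathscr A}$, the current $P\omega$ on $W\setminus D$ is a continuous form of mixed growth. We denote by $\mathscr A^*(W)\subset\mathscr A^*_0(W)$ the subspace of forms that are smooth on $W\setminus D$.
\end{definition}

The sheaf $\mathscr P^*$ is the sheaf of mixed forms, written $\mathscr E^*_X\langle D_1\langle D_2\rangle\rangle_{\pre}$ in \cite{BKK1}. Here it is understood that the coefficients need only be smooth outside the whole of $D$, and that a component common to both divisors is counted in $D_1$. For $D_1=\emptyset$ we get the pre-log-log forms, and for $D_2=\emptyset$ the pre-log forms. When $D_1=\emptyset$, the good forms of Mumford are the sections $\omega$ of $\mathscr G^*$ such that $\omega$ and $\dd\omega$ satisfy \eqref{eq:growth} with $N=0$.

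All four sheaves are complexes under $\dd$, and by the Leibniz rule they are modules over the sheaf $\mathscr E^*_X$ of smooth forms. The sheaves $\mathscr P^*$ and $\mathscr P^*_0$ are bigraded and stable under $\partial$ and $\bar\partial$. In all cases $F^p$ denotes the subcomplex of forms whose components have holomorphic degree at least $p$. It is a complex of fine sheaves. A morphism is a \emph{filtered quasi-isomorphism} if it induces a quasi-isomorphism on each $F^p$.

\begin{lemma}\label{lem:holomorphic}
A holomorphic form on $W\setminus D$ has mixed growth if and only if it is a section of $\Omega^*_X(\log D_1)$ over $W$. In particular $\Omega^*_X(\log D_1)\subset\mathscr P^*\subset\mathscr G^*$.
\end{lemma}

\begin{proof}
Sections of $\Omega^*_X(\log D_1)$ clearly have mixed growth. Conversely, let $\sum f_I\zeta_I$ be holomorphic on $V\setminus D$ and satisfy \eqref{eq:growth}. Each $f_I$ is bounded by a product of powers of the $\ell_i$. By the Cauchy estimates its Laurent series has no negative exponents, so $f_I$ is holomorphic on $V$. If $i\in I\cap B$, then $\Phi^N_{I,\emptyset}$ tends to zero when $z_i\to0$ with the other coordinates fixed. Hence $z_i$ divides $f_I$, and $f_I\zeta_I$ has no pole along $D_2$.
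\end{proof}

\section{Cauchy operators and growth conditions}\label{sec:cauchy}

Our goal in this section is to attach to each coordinate a homotopy operator that preserves mixed growth. The operator will depend on whether the coordinate belongs to $A$, to $B$, or to neither.

We begin in one variable. Let $\lambda$ be the Lebesgue measure on $\CC$, and let $\dd\mu(w)=\dd\lambda(w)/(\pi|w|^2)$, which is a Haar measure on $\CC^*$. Put
\begin{gather*}
Tf(z)=\frac1\pi\int\frac{f(w)}{z-w}\dd\lambda(w),\\
T_0f(z)=\int\frac{w}{z-w}f(w)\dd\mu(w),\qquad
T_1f(z)=\int\frac{z}{z-w}f(w)\dd\mu(w).
\end{gather*}
We call a continuous function $\varphi\colon[e,\infty)\to(0,\infty)$ \emph{moderate of exponent $M$} if
\begin{equation}\label{eq:moderate}
\varphi(s)\le(1+|s-t|)^M\varphi(t)\qquad\text{for all }s,t\ge e.
\end{equation}
The functions $s$, $1/s$ and $\log s$ are moderate of exponent one, and a product of moderate functions is moderate.

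\begin{lemma}\label{lem:estimate}
Let $\varphi$ be moderate of exponent $M$, let $0<|z|<e^{-e}$ and let $t=\ell(z)$. There is a constant $c_M$, depending only on $M$, such that
\begin{align*}
\int_{|w|<e^{-e}}\Big|\frac{w}{z-w}\Big|\,\varphi(\ell(w))\dd\mu(w)&\le4\int_e^t\varphi(s)\dd s+c_M\varphi(t),\\
\int_{|w|<e^{-e}}\Big|\frac{z}{z-w}\Big|\,\varphi(\ell(w))\dd\mu(w)&\le4\int_t^\infty\varphi(s)\dd s+c_M\varphi(t).
\end{align*}
\end{lemma}

\begin{proof}
Set
\[
m(u)=\frac1\pi\int_0^{2\pi}\frac{\dd\theta}{|e^{u+\sqrt{-1}\,\theta}-1|}.
\]
In polar coordinates with $s=\ell(w)$ we have $\dd\mu=\dd s\dd\theta/\pi$ and $|z/w|=e^{s-t}$. The two integrals are therefore
\[
\int_e^\infty m(s-t)\varphi(s)\dd s\qquad\text{and}\qquad\int_e^\infty m(t-s)\varphi(s)\dd s.
\]
The function $m$ is locally integrable, because $1/|v-1|$ is locally integrable on $\CC$. Moreover $m(u)\le2/|e^u-1|$. Thus $m(u)\le4$ for $u\le-1$, and
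\[
c_M=\int_{-1}^\infty m(u)(1+|u|)^M\dd u
\]
is finite. In each integral, the range where the argument of $m$ is at most $-1$ is bounded by the first term. By \eqref{eq:moderate}, the remaining range contributes at most $c_M\varphi(t)$.
\end{proof}

Now fix an adapted chart $V$ of radius $r$ and an index $i$. Write $z=z_i$ and $\zeta=\zeta_i$, and let $z'$ be the other coordinates. A form on $V\setminus D$ is \emph{$i$-proper} if it vanishes for $|z|>r'$, for some $r'<r$. We extend such a form by zero to $|z|\ge r$. Each form has a unique decomposition
\[
\omega=\bar\zeta\wedge\alpha+\bar\zeta\wedge\zeta\wedge\beta+\gamma,
\]
where $\alpha$ and $\beta$ contain neither $\zeta$ nor $\bar\zeta$, and $\gamma$ does not contain $\bar\zeta$.

\begin{definition}\label{def:K}
For an $i$-proper form $\omega$ we put
\[
K_i\omega=
\begin{cases}
T_0\alpha+\zeta\wedge T_0\beta,& i\in A,\\
T_0\alpha+\zeta\wedge T_1\beta,& i\in B,\\
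T\alpha+\zeta\wedge T\beta,& i\notin A\cup B.
\end{cases}
\]
The integral operators act on each coefficient in the variable $z$, with $z'$ as a parameter.
\end{definition}

The operator $K_i$ has bidegree $(0,-1)$. It kills every form that does not contain $\dd\bar z_i$. The form $K_i\omega$ never contains $\dd\bar z_i$, and it contains $\dd\bar z_j$ only if $\omega$ does.

\begin{proposition}\label{prop:bounded}
Let $\omega$ be a continuous $i$-proper form that satisfies \eqref{eq:growth} on $V\setminus D$ with constants $(C,N)$. Then the integrals defining $K_i\omega$ converge absolutely. The form $K_i\omega$ is continuous on $V\setminus D$ and satisfies \eqref{eq:growth} with constants $(C',N+1)$, where $C'$ depends only on $C$ and $N$.
\end{proposition}

\begin{proof}
The weight $\Phi^N_{I,J}$ is a product of functions of one variable, and the factors involving $z'$ can be taken out of the integrals. If $i\notin A\cup B$, the bound follows from the local integrability of $1/|w|$. Otherwise we use lemma \ref{lem:estimate}.

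If $i\in A$, the factor involving $z$ is $\varphi(s)=s^N$ for both $\alpha$ and $\beta$, and $\int_e^ts^N\dd s\le t^{N+1}$.

If $i\in B$, this factor is $(\log s)^N/s$ for $\alpha$ and $(\log s)^N/s^2$ for $\beta$. We have
\[
\int_e^t\frac{(\log s)^N}{s}\dd s\le(\log t)^{N+1},\qquad
\int_t^\infty\frac{(\log s)^N}{s^2}\dd s\le(N+1)!\,\frac{(\log t)^N}{t}.
\]
Since $K_i$ lowers $\varepsilon_i$ by one, these are the required bounds.

It remains to check continuity. For $i\in A\cup B$, the substitution $w=zv$ gives
\[
T_af(z,z')=\int\frac{v^{1-a}}{1-v}f(zv,z')\dd\mu(v),\qquad a=0,1.
\]
The integrand is continuous in $(z,z')$. Let $(z,z')$ vary in a compact subset of $V\setminus D$ on which $|\ell(z)-t_0|\le1$, and put $s=t_0+1+\ell(v)$. Then $f(zv,z')$ vanishes unless $s\ge e$, and by \eqref{eq:moderate} it is bounded by a constant times $\varphi(s)$. Lemma \ref{lem:estimate} with $t=t_0+1$ shows that this gives an integrable majorant. Continuity follows by dominated convergence. For $i\notin A\cup B$ we use the substitution $w=z+v$ instead.
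\end{proof}

The next statement involves only the total differential of $\omega$. The partial derivatives of its coefficients need not be functions.

\begin{proposition}\label{prop:homotopy}
Let $\omega$ be an $i$-proper form such that $\omega$ and $\dd\omega$ are continuous and satisfy \eqref{eq:growth} on $V\setminus D$. Then, as currents on $V\setminus D$,
\begin{equation}\label{eq:homotopy}
\dd K_i\omega+K_i\dd\omega=\omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $V'$ be the image of $V\setminus D$ under the projection to $z'$.

Assume first either that $i\notin A\cup B$, or that $\omega$ vanishes for $|z|$ small. Then $\omega$ extends by zero to a current on $\CC\times V'$, supported in the product of a compact set with $V'$, and this extension commutes with $\dd$. Let $\iota$ be the contraction with $\partial/\partial\bar z$. Put $K=T\circ\iota$, where $T$ now acts on the coefficients in the frame $\dd z_j,\dd\bar z_j$. Being a convolution, $T$ commutes with $\dd$. Its kernel is a fundamental solution of $\partial/\partial\bar z$. Cartan's formula gives
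\[
\dd K\omega+K\dd\omega=T(\dd\iota+\iota\dd)\omega=T\frac{\partial\omega}{\partial\bar z}=\omega.
\]
If $i\notin A\cup B$, then $K_i=K$. If $i\in A\cup B$, then $\iota\omega=\alpha/\bar z+\dd z\wedge\beta/|z|^2$, so
\[
K\omega=T_0\alpha+\zeta\wedge T_1\beta.
\]
Thus $K_i=K$ also for $i\in B$. For $i\in A$, the identity $\frac{w}{z-w}=\frac{z}{z-w}-1$ gives
\[
K_i\omega=K\omega-\zeta\wedge\Pi\omega,\qquad\text{where}\quad\Pi\omega=\int\beta\dd\mu.
\]
Up to a constant factor, $\Pi$ is integration along the fibres of $\CC\times V'\to V'$. Hence it commutes with $\dd$. As $\zeta$ is a closed $1$-form on $V\setminus D$, we get $\dd(\zeta\wedge\Pi\omega)+\zeta\wedge\Pi\dd\omega=0$ there. This proves \eqref{eq:homotopy} under our assumption.

Now let $i\in A\cup B$ and let $\omega$ be arbitrary. Choose a smooth function $\theta\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\omega_k=\theta(\ell_i/k)\,\omega$ for $k\ge1$. Then
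\[
\dd\omega_k=\theta(\ell_i/k)\dd\omega-\frac{\theta'(\ell_i/k)}{2k}(\zeta+\bar\zeta)\wedge\omega.
\]
On the support of $\theta'(\ell_i/k)$ we have $1/(2k)\le1/\ell_i$. Hence $\omega_k$ and $\dd\omega_k$ satisfy \eqref{eq:growth} with constants independent of $k$. They converge pointwise to $\omega$ and $\dd\omega$. By dominated convergence and the estimates of proposition \ref{prop:bounded},
\[
K_i\omega_k\longrightarrow K_i\omega,\qquad K_i\dd\omega_k\longrightarrow K_i\dd\omega
\]
pointwise and with locally uniform bounds on $V\setminus D$. The convergence therefore holds in the sense of currents. Each $\omega_k$ satisfies \eqref{eq:homotopy} by the first part, and we pass to the limit.
\end{proof}

\begin{corollary}\label{cor:preserves}
Let $\omega\in F^p\mathscr A_0^m(V)$ be $i$-proper. Assume that $P\omega$ satisfies \eqref{eq:growth} on all of $V\setminus D$ for each $P\in S_{\mathscr A}$. Then $K_i\omega\in F^p\mathscr A^{m-1}_0(V)$.
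\end{corollary}

\begin{proof}
The operator $K_i$ preserves the holomorphic degree. For $\mathscr A=\mathscr G$ the result follows from proposition \ref{prop:bounded} and \eqref{eq:homotopy}.

For $\mathscr A=\mathscr P$ we may assume that $\omega$ has pure bidegree. Proposition \ref{prop:homotopy} applies to both $\omega$ and $\bar\partial\omega$. Separating bidegrees in \eqref{eq:homotopy}, we obtain
\begin{align*}
\partial K_i\omega&=-K_i\partial\omega,\\
\bar\partial K_i\omega&=\omega-K_i\bar\partial\omega,\\
\partial\bar\partial K_i\omega&=\partial\omega+K_i\partial\bar\partial\omega.
\end{align*}
The right hand sides are continuous and have mixed growth, by proposition \ref{prop:bounded}.
\end{proof}

\begin{remark}\label{rem:BM}
The analogue of proposition \ref{prop:bounded} fails for the Bochner-Martinelli operator. Take $n=2$ and $B=\{1,2\}$, and apply this operator to a cut-off of the Poincar\'e volume form $\zeta_1\wedge\bar\zeta_1\wedge\zeta_2\wedge\bar\zeta_2/(\ell_1\ell_2)^2$. Evaluate the result at $(\rho,\rho)$, in the frame $\dd z_j,\dd\bar z_j$, and put $t=\ell(\rho)$. The bidisc of radius $\rho/10$ has mass of order $t^{-2}$, and it contributes a term of exact order $\rho^{-3}t^{-2}$. Its complement contributes $O(\rho^{-3}t^{-3})$. Log-log growth would allow only $\rho^{-3}t^{-3}(\log t)^N$.
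\end{remark}

\section{The Poincar\'e lemma}

In this section we prove the Poincar\'e lemma, first for continuous forms and then for smooth ones. We keep writing $\mathscr A$ for either $\mathscr P$ or $\mathscr G$.

\begin{proposition}\label{prop:continuous}
The inclusion $\Omega^*_X(\log D_1)\to\mathscr A^*_0$ is a filtered quasi-isomorphism.
\end{proposition}

\begin{proof}
We show that the quotient $F^p\mathscr A^*_0/F^p\Omega^*_X(\log D_1)$ is exact at each point $x$. It vanishes in degrees less than $p$. So let $m\ge p$, and let $\eta\in F^p\mathscr A^m_{0,x}$ be a germ with $\dd\eta\in\Omega_X^{m+1}(\log D_1)_x$. We must prove that
\[
\eta\in\Omega_X^m(\log D_1)_x+\dd F^p\mathscr A^{m-1}_{0,x}.
\]

Fix adapted coordinates at $x$ and an index $i$. Shrink the chart $V$ so that all the forms $P\eta$, $P\in S_{\mathscr A}$, satisfy \eqref{eq:growth} on $V\setminus D$. Let $\chi=\chi(z_i)$ be a smooth function with compact support in $\{|z_i|<r\}$ and equal to $1$ near $0$. By corollary \ref{cor:preserves}, the form $\xi=K_i(\chi\eta)$ belongs to $F^p\mathscr A_0^{m-1}(V)$. Since $\dd\eta$ does not contain $\dd\bar z_i$, we have $K_i(\chi\dd\eta)=0$. Hence \eqref{eq:homotopy} gives, near $x$,
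\[
\eta-\dd\xi=K_i(\dd\chi\wedge\eta).
\]
The left hand side is a germ of $F^p\mathscr A_0^m$ with the same differential as $\eta$. The right hand side does not contain $\dd\bar z_i$, and it contains $\dd\bar z_j$ only if $\eta$ does.

Applying this for $i=1,\dots,n$ in turn, we may assume that $\eta$ has type $(m,0)$. As $\dd\eta$ has type $(m+1,0)$, we get $\bar\partial\eta=0$ in the sense of currents outside $D$. So $\eta$ is holomorphic outside $D$, and lemma \ref{lem:holomorphic} concludes the proof.
\end{proof}

We now compare the continuous and the smooth complexes. On an open set $W$ disjoint from $D$ the growth condition is empty. In particular $\mathscr A^*(W)=\mathscr E_X^*(W)$.

\begin{lemma}\label{lem:quotient}
Let $V$ be an adapted chart and let $W=V\setminus D$. Restriction induces an isomorphism of complexes
\[
\frac{F^p\mathscr A_0^*(V)}{F^p\mathscr A^*(V)}\ \xrightarrow{\ \cong\ }\ \frac{F^p\mathscr A_0^*(W)}{F^p\mathscr E_X^*(W)}.
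\]
\end{lemma}

\begin{proof}
Injectivity is the definition of $\mathscr A^*(V)$. For surjectivity we follow \cite{MS}. Let $\eta\in F^p\mathscr A^m_0(W)$. Choose a locally finite cover $(W_j)_{j\ge1}$ of $W$ by relatively compact open subsets, and a smooth partition of unity $(\psi_j)$ subordinate to it. For $P\in S_{\mathscr A}$, the form $P(\psi_j\eta)$ is continuous and has compact support in $W_j$.

We measure forms by the supremum norm of their coefficients in the frame $\dd z_i,\dd\bar z_i$. By uniform continuity there are mollifiers $\rho_j$ on $\CC^n$ such that $\rho_j*(\psi_j\eta)$ is supported in $W_j$ and
\[
\|P(\psi_j\eta)-\rho_j*P(\psi_j\eta)\|_\infty\le2^{-j}\qquad\text{for all }P\in S_{\mathscr A}.
\]
The sum $\eta'=\sum_j\rho_j*(\psi_j\eta)$ is locally finite, so it defines an element of $F^p\mathscr E_X^m(W)$. Each $P$ has constant coefficients and commutes with convolution. Therefore $\|P(\eta-\eta')\|_\infty\le1$ for all $P\in S_{\mathscr A}$. Continuous forms with bounded coefficients have mixed growth, so $\eta-\eta'\in F^p\mathscr A^m_0(V)$.
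\end{proof}

\begin{theorem}[Poincar\'e lemma]\label{thm:poincare}
Let $X$ be a complex manifold and let $D=D_1\cup D_2$ be a normal crossing divisor as in notation \ref{not:charts}. Then the inclusions
\[
(\Omega^*_X(\log D_1),F)\longrightarrow(\mathscr P^*,F)\longrightarrow(\mathscr G^*,F)
\]
are filtered quasi-isomorphisms.
\end{theorem}

\begin{proof}
Let $V$ be an adapted chart and let $W=V\setminus D$. On $W$, both $F^p\mathscr E^*_X$ and $F^p\mathscr A_0^*$ are bounded complexes of fine sheaves. The inclusion of $F^p\Omega_W^*$ in each of them is a quasi-isomorphism, by the classical Dolbeault lemma and by proposition \ref{prop:continuous} respectively. Hence
\[
F^p\mathscr E_X^*(W)\longrightarrow F^p\mathscr A^*_0(W)
\]
is a quasi-isomorphism, and its cokernel is acyclic. By lemma \ref{lem:quotient}, the map $F^p\mathscr A^*(V)\to F^p\mathscr A_0^*(V)$ is a quasi-isomorphism as well.

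The adapted charts at a point form a basis of neighbourhoods. So $\mathscr A^*\to\mathscr A_0^*$ is a filtered quasi-isomorphism of complexes of sheaves. By proposition \ref{prop:continuous}, the same is then true of $\Omega^*_X(\log D_1)\to\mathscr A^*$. This holds for $\mathscr A=\mathscr P$ and for $\mathscr A=\mathscr G$, which gives the theorem.
\end{proof}

\begin{corollary}\label{cor:global}
There are canonical isomorphisms
\begin{gather*}
H^q(\mathscr P^{p,*}(X),\bar\partial)\cong H^q(X,\Omega^p_X(\log D_1)),\\
H^m(\mathscr P^*(X),\dd)\cong H^m(\mathscr G^*(X),\dd)\cong H^m(X\setminus D_1,\CC).
\end{gather*}
\end{corollary}

\begin{proof}
The sheaves are fine, and the hypercohomology of $\Omega_X^*(\log D_1)$ is $H^*(X\setminus D_1,\CC)$ by \cite[\S 3.1]{De}.
\end{proof}

\begin{remark}
The powers of $\log\ell_i$ cannot be omitted. Assume that $D_1=\emptyset$ and let $i\in B$. For $0<a\le1$, the closed form
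\[
\dd\,(\log\ell_i)^a=-\frac a2(\log\ell_i)^{a-1}\,\frac{\zeta_i+\bar\zeta_i}{\ell_i}
\]
is good in the sense of Mumford. No nonzero finite linear combination of these forms has a bounded primitive. So the first cohomology sheaf of the complex of good forms has infinite dimensional stalks along $D$. The case $a=1$ also shows that a differential algebra of forms which contains the good forms and is exact in degree one must contain all powers of $\log\ell_i$.
\end{remark}

\section{Deligne cohomology and regularity of currents}

In this section we translate theorem \ref{thm:poincare} into the language of Deligne complexes.

Let $E$ be a Dolbeault complex, that is, a bigraded complex with operators $\partial$, $\bar\partial$ and a real structure. We denote by $(\DD^*(E,p),\dd_{\DD})$ its Deligne complex; see \cite{Bu2} and \cite[\S 5]{BKK1}. It is functorial in $E$, and it is functorially homotopy equivalent to the simple complex of
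\[
(2\pi i)^pE_\RR\oplus F^pE\longrightarrow E.
\]
Hence a morphism of Dolbeault complexes that is a filtered quasi-isomorphism induces quasi-isomorphisms of all the Deligne complexes. Up to powers of $2\pi i$, the groups $\DD^{2p-1}(E,p)$ and $\DD^{2p}(E,p)$ consist of the real elements of type $(p-1,p-1)$ and $(p,p)$. The differential between them is $-2\partial\bar\partial$.

For a complex $C$ we write $\mathrm ZC^m$ for the closed elements and $\widetilde C^m=C^m/\dd C^{m-1}$. We will use the following formal fact twice. It is the step by which Burgos and Li\c tcanu \cite[\S 4]{BL} pass from a Poincar\'e lemma for currents with a fixed wave front set to a $\partial\bar\partial$-lemma.

\begin{lemma}\label{lem:formal}
Let $C\subset C'$ be a quasi-isomorphism of complexes. Then $\widetilde C^m\to\widetilde C'^{\,m}$ is injective. Its image consists of the classes of those $\eta$ with $\dd\eta\in C^{m+1}$.
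\end{lemma}

\begin{proof}
An element of $C^m$ that is exact in $C'$ is closed, and so it is exact in $C$. If $\dd\eta\in C^{m+1}$, then $\eta$ is closed in the acyclic complex $C'/C$. Hence $\eta\in C^m+\dd C'^{\,m-1}$.
\end{proof}

Assume for the moment that $D_1=\emptyset$. A pre-log-log form is locally integrable and has no residue \cite[proposition 7.6]{BKK1}. Thus $\mathscr P^*(X)$ is a Dolbeault subcomplex of the complex $\mathscr D^*(X)$ of currents on $X$.

\begin{corollary}\label{cor:currents}
Let $X$ be a complex manifold and let $D_1=\emptyset$. The inclusions
\[
\DD^*(\mathscr E_X(X),p)\subset\DD^*(\mathscr P(X),p)\subset\DD^*(\mathscr D(X),p)
\]
are quasi-isomorphisms. In particular:
\begin{enumerate}
\item If $g$ is a real current of type $(p-1,p-1)$ and $\partial\bar\partial g$ is pre-log-log, then $g$ is equal to a pre-log-log form modulo the images of $\partial$ and $\bar\partial$.
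\item If a real pre-log-log form of type $(p-1,p-1)$ equals $\partial u+\bar\partial v$ for currents $u$ and $v$, then $u$ and $v$ can be chosen pre-log-log.
\end{enumerate}
\end{corollary}

\begin{proof}
The inclusion of smooth forms in currents is a filtered quasi-isomorphism. By corollary \ref{cor:global}, so is their inclusion in pre-log-log forms. This gives the first assertion. The other two are lemma \ref{lem:formal} in degree $2p-1$.
\end{proof}

We turn to the algebraic setting. Let $X_\RR$ be a smooth quasi-projective real variety and let $D\subset X_\RR$ be a divisor with simple normal crossings. For a Zariski open subset $U\subset X_\RR$, consider the smooth compactifications $\overline U$ such that, with
\[
D_1=\overline U\setminus U,\qquad D_2=\text{the closure of }D\cap U,
\]
the set $D_1$ is a divisor and $D_1\cup D_2$ has normal crossings. By resolution of singularities they are cofinal among all compactifications of $U$. Let $\mathscr E^*_{\overline U}(\log D_1)$ be the algebra generated locally by the smooth forms and by $\ell_i$, $\zeta_i$, $\bar\zeta_i$ for $i\in A$. Put
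\[
E^*_{\log}(U)=\varinjlim_{\overline U}\Gamma(\overline U(\CC),\mathscr E^*_{\overline U}(\log D_1)),\qquad
E^*_{\pre}(U)=\varinjlim_{\overline U}\Gamma(\overline U(\CC),\mathscr P^*).
\]
Let $F_\infty$ be complex conjugation on $U(\CC)$, and let $\sigma(\eta)=\overline{F_\infty^*\eta}$. The complexes $\DD_{\log}$ and $\DD_{\pre}$ of \cite[\S\S 5, 7]{BKK1} are the complexes of Zariski sheaves defined by
\begin{equation}\label{eq:presheaves}
U\longmapsto\DD^*(E_{\log}(U),p)^\sigma,\qquad U\longmapsto\DD^*(E_{\pre}(U),p)^\sigma.
\end{equation}
We use two facts from \cite{BKK1}. For both complexes, the cohomology of the sections over $U$ agrees with the hypercohomology of $U$. For $\DD_{\log}$, this cohomology is the real Deligne-Beilinson cohomology $H^*_{\DD}(U,\RR(p))$.

For a closed subset $Z\subset X_\RR$, let $H^*_{\pre,Z}(X_\RR,p)$ be the cohomology of the simple complex of $\DD^*_{\pre}(X_\RR,p)\to\DD^*_{\pre}(X_\RR\setminus Z,p)$.

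\begin{theorem}\label{thm:deligne}
For every Zariski open subset $U\subset X_\RR$ and every $p$, the inclusion $\DD^*_{\log}(U,p)\to\DD^*_{\pre}(U,p)$ is a quasi-isomorphism. For every closed subset $Z$ there is a canonical isomorphism
\[
H^m_{\pre,Z}(X_\RR,p)\cong H^m_{\DD,Z}(X_\RR,\RR(p)).
\]
In particular, if $Z$ has codimension at least $p$, then $H^m_{\pre,Z}(X_\RR,p)=0$ for $m<2p$.
\end{theorem}

\begin{proof}
On each compactification we have inclusions
\[
\Omega^*_{\overline U}(\log D_1)\subset\mathscr E^*_{\overline U}(\log D_1)\subset\mathscr P^*.
\]
The first is a filtered quasi-isomorphism by \cite{Bu1}, and the composite is one by theorem \ref{thm:poincare}. Hence so is the second. It is an inclusion of complexes of fine sheaves, so it remains a filtered quasi-isomorphism on global sections. Filtered direct limits are exact, and so is taking $\sigma$-invariants of real vector spaces. Therefore the inclusion between the two presheaves \eqref{eq:presheaves} is a quasi-isomorphism. It induces an isomorphism on hypercohomology, which proves the first assertion.

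The second assertion follows by the five lemma. The last one is then the purity of Deligne-Beilinson cohomology \cite[\S 5]{BKK1}.
\end{proof}

\section{Arithmetic Chow groups with pre-log-log forms}

In this last section we determine the structure of $\cha^p(\mathcal X,\DD_{\pre})$. Let $\mathcal X$ be a regular scheme, flat and quasi-projective over an arithmetic ring. Let $X_\RR$ be the associated real variety, and fix a divisor $D\subset X_\RR$ with simple normal crossings. Let $\mathcal C$ be $\DD_{\log}$ or $\DD_{\pre}$. We abbreviate
\[
\mathcal C^m=\mathcal C^m(X_\RR,p),\qquad H^m=H^m_{\DD}(X_\RR,\RR(p)).
\]

We recall the construction of \cite[\S\S 3, 4]{BKK1}. Let $y\in\mathrm Z^p(\mathcal X)$ be a cycle of codimension $p$. Let $Z\subset X_\RR$ be a closed subset of codimension at least $p$ that contains the support of the cycle induced by $y$. A \emph{Green object} for $y$ is a pair
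\[
(\omega,\widetilde g)\in\mathrm Z\mathcal C^{2p}\oplus\widetilde{\mathcal C}^{2p-1}(X_\RR\setminus Z,p),\qquad\dd_{\DD}g=\omega|_{X_\RR\setminus Z},
\]
which represents the class of $y$ in cohomology with support in $Z$. Two such pairs are identified if they agree after enlarging $Z$.

The cycles equipped with a Green object form a group $\widehat{\mathrm Z}^p(\mathcal X,\mathcal C)$. The group $\cha^p(\mathcal X,\mathcal C)$ is its quotient by the subgroup $\widehat{\mathrm{Rat}}{}^p(\mathcal X,\mathcal C)$ generated by the arithmetic divisors of rational functions on integral subschemes of codimension $p-1$. The Green object of such a divisor has $\omega=0$, and it is given by the class of the function in Deligne-Beilinson cohomology. Thus $\widehat{\mathrm{Rat}}{}^p(\mathcal X,\DD_{\pre})$ is the image of $\widehat{\mathrm{Rat}}{}^p(\mathcal X,\DD_{\log})$.

From now on $\zeta$ and $\omega$ denote, as is customary, the maps that send $(y,(\omega,\widetilde g))$ to $y$ and to the curvature form $\omega$. For $\eta\in\widetilde{\mathcal C}^{2p-1}$ we put $\amap(\eta)=(0,(\dd_{\DD}\eta,\eta))$.

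For $\DD_{\log}$ the sequence
\begin{equation}\label{eq:known}
\CH^{p-1,p}(\mathcal X)\xrightarrow{\rho}H^{2p-1}\xrightarrow{\amap}\cha^p(\mathcal X,\DD_{\log})\xrightarrow{(\zeta,\omega)}\CH^p(\mathcal X)\oplus\mathrm Z\DD^{2p}_{\log}
\end{equation}
is exact, where $\rho$ is the Beilinson regulator. If the generic fibre of $\mathcal X$ is projective, $\cha^p(\mathcal X,\DD_{\log})$ is the arithmetic Chow group of \cite{GS}. For both facts see \cite{Bu2} and \cite[\S 6]{BKK1}.

\begin{lemma}\label{lem:cycles}
For $\mathcal C=\DD_{\log}$ and for $\mathcal C=\DD_{\pre}$ there is an exact sequence
\[
0\to H^{2p-1}\xrightarrow{\amap}\widehat{\mathrm Z}^p(\mathcal X,\mathcal C)\xrightarrow{(\zeta,\omega)}\mathrm Z^p(\mathcal X)\oplus\mathrm Z\mathcal C^{2p}\to H^{2p}\to0,
\]
where the last map is the difference of the two cohomology classes.
\end{lemma}

\begin{proof}
By theorem \ref{thm:deligne}, all cohomology groups of $\mathcal C$ are Deligne-Beilinson groups. In particular the last map is surjective. For $Z$ of codimension at least $p$, purity gives an exact sequence
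\[
0\to H^{2p-1}\to H^{2p-1}_{\DD}(X_\RR\setminus Z,\RR(p))\to H^{2p}_{\DD,Z}(X_\RR,\RR(p)).
\]
A Green object for the zero cycle with $\omega=0$ is an element of the kernel of the right hand map. This gives exactness at the first two places.

The curvature form of a Green object for $y$ represents the class of $y$ in $H^{2p}$. Conversely, let $\omega$ be a closed form in this class. Choose any Green object $(\omega_0,\widetilde g_0)$ for $y$, and write $\omega-\omega_0=\dd_{\DD}\eta$. Then $(y,(\omega_0,\widetilde g_0))+\amap(\eta)$ is mapped to $(y,\omega)$.
\end{proof}

\begin{theorem}\label{thm:chow}
With the notation above, the following statements hold.
\begin{enumerate}
\item The curvature form induces an exact sequence
\[
0\to\cha^p(\mathcal X,\DD_{\log})\to\cha^p(\mathcal X,\DD_{\pre})\xrightarrow{\omega}\mathrm Z\DD^{2p}_{\pre}\big/\mathrm Z\DD^{2p}_{\log}\to0.
\]
\item There is a presentation
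\[
\cha^p(\mathcal X,\DD_{\pre})\cong\frac{\cha^p(\mathcal X,\DD_{\log})\oplus\widetilde\DD^{2p-1}_{\pre}}{\{(\amap(\eta),-\eta)\mid\eta\in\widetilde\DD^{2p-1}_{\log}\}}.
\]
\item The sequence
\begin{multline*}
\CH^{p-1,p}(\mathcal X)\xrightarrow{\rho}H^{2p-1}_{\DD}(X_\RR,\RR(p))\xrightarrow{\amap}\cha^p(\mathcal X,\DD_{\pre})\\
\xrightarrow{(\zeta,\omega)}\CH^p(\mathcal X)\oplus\mathrm Z\DD^{2p}_{\pre}\longrightarrow H^{2p}_{\DD}(X_\RR,\RR(p))\longrightarrow0
\end{multline*}
is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
Compare the two exact sequences of lemma \ref{lem:cycles}. The map between them is the identity on $H^{2p-1}$, on $\mathrm Z^p(\mathcal X)$ and on $H^{2p}$, and it is injective on closed forms. Hence $\widehat{\mathrm Z}^p(\mathcal X,\DD_{\log})\to\widehat{\mathrm Z}^p(\mathcal X,\DD_{\pre})$ is injective. The quotient of the two exact sequences is then exact, so $\omega$ identifies the cokernel with $\mathrm Z\DD^{2p}_{\pre}/\mathrm Z\DD^{2p}_{\log}$. The two subgroups $\widehat{\mathrm{Rat}}{}^p$ correspond under this injection. Dividing by them proves the first statement.

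For the second, consider the map $(x,\eta)\mapsto x+\amap(\eta)$. By theorem \ref{thm:deligne}, each element of $\mathrm Z\DD^{2p}_{\pre}$ is the sum of an element of $\mathrm Z\DD^{2p}_{\log}$ and an exact form. Together with the first statement, this shows that the map is surjective. Suppose that $x+\amap(\eta)=0$. Then $\dd_{\DD}\eta=-\omega(x)$ belongs to $\DD_{\log}^{2p}$, so $\eta\in\widetilde\DD^{2p-1}_{\log}$ by lemma \ref{lem:formal}. By the injectivity already proved, $x=-\amap(\eta)$ in $\cha^p(\mathcal X,\DD_{\log})$.

For the third, the first statement shows that the kernel of $(\zeta,\omega)$ is the same for $\DD_{\pre}$ as for $\DD_{\log}$. Exactness at $H^{2p-1}$ and at $\cha^p(\mathcal X,\DD_{\pre})$ therefore follows from \eqref{eq:known}. Exactness at the last two places follows from lemma \ref{lem:cycles}.
\end{proof}

\begin{corollary}
The groups $\cha^p(\mathcal X,\DD_{\log})$ and $\cha^p(\mathcal X,\DD_{\pre})$ have the same subgroup of classes with zero curvature form, and the same torsion subgroup. If $X_\RR$ has dimension $n$, then
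\[
\cha^{n+1}(\mathcal X,\DD_{\log})=\cha^{n+1}(\mathcal X,\DD_{\pre}).
\]
\end{corollary}

\begin{proof}
Apply the first exact sequence of theorem \ref{thm:chow}. Its last term is a real vector space, so it is torsion free. It vanishes for $p=n+1$, because there are no nonzero forms of type $(n+1,n+1)$.
\end{proof}

\begin{remark}
Burgos, Freixas and Li\c tcanu \cite{BFL} introduced a variant of the arithmetic Chow groups that depends only on the global sections of a complex. The presentation in theorem \ref{thm:chow} shows that the original groups $\cha^p(\mathcal X,\DD_{\pre})$ already have this property. When the generic fibre is projective, every class is the sum of a class of Gillet and Soul\'e and the class of a global pre-log-log form.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBK} J.~H. Bruinier, J.~I. Burgos Gil and U.~K\"uhn, \emph{Borcherds products and arithmetic intersection theory on Hilbert modular surfaces}, Duke Math. J. \textbf{139} (2007), 1--88.

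\bibitem{Bu1} J.~I. Burgos, \emph{A $C^\infty$ logarithmic Dolbeault complex}, Compositio Math. \textbf{92} (1994), 61--86.

\bibitem{Bu2} J.~I. Burgos, \emph{Arithmetic Chow rings and Deligne-Beilinson cohomology}, J. Algebraic Geom. \textbf{6} (1997), 335--377.

\bibitem{BFL} J.~I. Burgos Gil, G.~Freixas i Montplet and R.~Li\c tcanu, \emph{The arithmetic Grothendieck-Riemann-Roch theorem for general projective morphisms}, arXiv:1211.1783.

\bibitem{BKK2} J.~I. Burgos Gil, J.~Kramer and U.~K\"uhn, \emph{Arithmetic characteristic classes of automorphic vector bundles}, Doc. Math. \textbf{10} (2005), 619--716; arXiv:math/0502085.

\bibitem{BKK1} J.~I. Burgos Gil, J.~Kramer and U.~K\"uhn, \emph{Cohomological arithmetic Chow rings}, J. Inst. Math. Jussieu \textbf{6} (2007), 1--172; arXiv:math/0404122.

\bibitem{BL} J.~I. Burgos Gil and R.~Li\c tcanu, \emph{Singular Bott-Chern classes and the arithmetic Grothendieck Riemann Roch theorem for closed immersions}, Doc. Math. \textbf{15} (2010), 73--176.

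\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Arithmetic intersection theory}, Publ. Math. IH\'ES \textbf{72} (1990), 93--174.

\bibitem{HP} M.~Harris and D.~H. Phong, \emph{Cohomologie de Dolbeault \`a croissance logarithmique \`a l'infini}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 307--310.

\bibitem{HZ} M.~Harris and S.~Zucker, \emph{Boundary cohomology of Shimura varieties III}, M\'em. Soc. Math. Fr. \textbf{85} (2001).

\bibitem{MS} N.~G. Meyers and J.~Serrin, \emph{$H=W$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{51} (1964), 1055--1056.

\bibitem{Mu} D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\end{thebibliography}
\end{document}
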